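\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\Tm{T_{\mathrm{max}}}
\def\cO{\overline\Omega}

\begin{document}
\title{A Short Proof of Boundedness for a Degenerate Keller--Segel Type Model with Signal-dependent Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the boundedness theorems of Fujie and Jiang for the Keller--Segel system with a decreasing signal-dependent motility. One argument treats the parabolic-elliptic and the fully parabolic system in every dimension, without iteration or energy estimates. The signal is bounded by averaging the cell density in time, and the density is then bounded by a differential inequality for its heat potential. We recover, under weaker hypotheses, the large-data theorem in two dimensions and all the theorems in higher dimensions. The supplementary small-mass assertion in two dimensions is obtained with the threshold $2\pi/\chi$ instead of $4\pi/\chi$. We show that the original derivation of the larger constant rests on a false inequality.
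\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain and let $\e\ge0$. We study the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
\e v_t-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad \e v(x,0)=\e v_0(x),\quad&x\in\Omega.
\end{cases}
\end{equation}
It describes cells of density $u$ that are slowed down by a signal $v$ which they produce \cite{KS,Fu}. The first equation degenerates if $v$ becomes large.

Fujie and Jiang \cite{FJa,FJb} introduced the auxiliary function $w=(I-\Delta)^{-1}u$ and used it to exclude degeneracy in finite time. In \cite{FJ} they proved boundedness when $\gamma$ decays subexponentially ($n=2$), and under inequalities relating $\gamma,\gamma',\gamma''$ ($n\ge3$). These inequalities were later removed by Jiang and Lauren\c cot \cite{JL}, Fujie and Senba \cite{FSa,FSb}, Jiang, Lauren\c cot and Zhang \cite{JLZ}, and Xiao and Jiang \cite{XJ}. Those papers also reach some faster decay rates, and some of them allow non-monotone motilities. We do not pursue these extensions.

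The established proof, summarized in \cite{XJ}, has four stages. One bounds $w$ by a duality estimate or an Alikakos--Moser iteration, proves H\"older continuity by local energy estimates of De Giorgi type, applies Amann's theory of evolution operators, and concludes with further energy estimates. A shortcut has been found for a different system with indirect signal production \cite{SJ}. Our aim is to replace all four stages for \eqref{P} itself by a few pointwise inequalities.

As in \cite{FJ}, the data satisfy
\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\cO)\times W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad v_0>0\ \text{ in }\cO,\qquad \Lambda:=\int_\Omega u_0\,dx>0,
\end{equation}
and the motility satisfies
\begin{align*}
\mathrm{(A0)}:&\quad \gamma\in C^3[0,\infty),\quad\gamma>0,\quad\gamma'\le0;\\
\mathrm{(A1)}:&\quad \lim_{s\to\infty}\gamma(s)=0\qquad\text{(required only if $\e>0$)}.
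\end{align*}
These are standing assumptions. A global solution is called \emph{uniformly-in-time bounded} if $\sup_{t>0}(\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}})<\infty$. We begin with the planar case.

\begin{theorem}\label{T1}
Let $n=2$ and $\e\ge0$. Problem \eqref{P} has a unique global classical solution. It is uniformly-in-time bounded if
\begin{equation}\label{H2}
\liminf_{s\to\infty}\frac1s\log\frac1{\gamma(s)}<\frac{2\pi}{\Lambda}.
\end{equation}
In particular, this holds for all initial data if $e^{\chi s}\gamma(s)\to\infty$ for every $\chi>0$, and it holds for $\Lambda<2\pi/\chi$ if $e^{\chi s}\gamma(s)\to\infty$ for some $\chi>0$.
\end{theorem}

\begin{remark}\label{short}
The last assertion is stated in \cite[Theorem 1.1]{FJ} for $\Lambda<4\pi/\chi$. This is the only part of the theorems of \cite{FJ} that we do not obtain. Its proof there uses \cite[Lemma 2.3]{FJ}, whose constant is too large by a factor of two. With the correct constant that proof also gives $2\pi/\chi$, and if the lemma were true our proof would give $4\pi/\chi$ without change. Section~5 justifies these statements and recovers $4\pi/\chi$ for radial solutions. For general $\gamma$ and $2\pi/\chi\le\Lambda<4\pi/\chi$ we neither prove nor disprove boundedness.
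\end{remark}

In higher dimensions the two cases $\e=0$ and $\e>0$ share one statement.

\begin{theorem}\label{T2}
Let $n\ge3$ and $\e\ge0$. Problem \eqref{P} has a unique global classical solution. It is uniformly-in-time bounded if
\begin{equation}\label{H3}
\limsup_{s\to\infty}s^{\frac2{n-2}}\gamma(s)=\infty .
\end{equation}
Condition \eqref{H3} holds whenever $l|\gamma'|^2\le\gamma\gamma''$ on $(0,\infty)$ for some $l>\frac n2$.
\end{theorem}

\begin{corollary}\label{C}
Let $n\ge3$, $\e\ge0$ and $\gamma(s)=s^{-k}$. Problem \eqref{P} has a unique global classical solution for every $k>0$, and it is uniformly-in-time bounded if $k<\frac2{n-2}$.
\end{corollary}

\begin{remark}
Theorem \ref{T2} contains \cite[Theorems 1.2 and 1.3]{FJ}. Their hypotheses $\mathrm{(A3u)}$ and $\mathrm{(A3b)}$ are the cases $l=l_0>\frac n2$ and $l=1+[\frac n2]$, and $\mathrm{(A3a)}$ is not needed. Corollary \ref{C} contains \cite[Theorem 1.4]{FJ}, because $1/[\frac n2]<\frac2{n-2}$.
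\end{remark}

The proof has two steps. In the first, we integrate the equation for $w$ over a short time interval. This bounds the time average of $u$ pointwise. Since that average has mass $\Lambda$, an elementary potential estimate bounds $w$. In the second step, we show that a heat potential $Y(r)$ of $u$ satisfies $Y\le CrY'$. Hence $Y$ decays like a power of $r$, which makes $v$ H\"older continuous. Freezing the coefficient $\gamma(v)$ at a maximum point of $u$ then bounds $u$.

Several ideas are borrowed. The function $w$ and Lemma \ref{key} are due to Fujie and Jiang \cite{FJa,FJb}; we include a proof. Integration in time is a familiar device for reaction-diffusion systems \cite{Pi}, and Bonforte and V\'azquez \cite{BV} combined monotonicity in time with Green function bounds for porous medium equations. The sign of $u$ is used to compare with constant diffusivities in \cite{JLZ,XJ}. Bouton, Desvillettes and Dietert \cite{BDD} obtain H\"older continuity from such a comparison by decay of oscillation, and theirs is the closest precedent for Section 4.1. Heat potentials with different diffusivities are also compared in \cite{DA}. The inequality for $Y$ is modelled on Morrey's growth lemma, and freezing coefficients is Levi's classical method.

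Section 2 collects the linear facts and the properties of $w$. Section 3 bounds $v$, and Section 4 bounds $u$ and completes the proofs. Section 5, on which the proofs do not depend, concerns Remark \ref{short}.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put $\gamma_0=\gamma(0)$. The local theory is standard; see \cite[Theorem 2.1]{JL} for $\e=0$ and \cite[Theorem 2.1]{XJ} for $\e>0$.

\begin{theorem}\label{local}
There is $\Tm\in(0,\infty]$ such that \eqref{P} has a unique non-negative classical solution, with $u,v\in C^0(\cO\times[0,\Tm))\cap C^{2,1}(\cO\times(0,\Tm))$. It satisfies $\|u(t)\|_1=\Lambda$ for all $t$. If $\Tm<\infty$, then $u$ is unbounded on $\Omega\times[0,\Tm)$.
\end{theorem}

Let $\Delta$ carry the Neumann condition, and set $A=I-\Delta$ and $P_t=e^{t\Delta}$. The kernel $p_t(x,y)$ of $P_t$ is smooth, symmetric and positive on $\cO\times\cO$, with $\int_\Omega p_t(x,y)\,dy=1$. The kernel of $A^{-1}$ is $G=\int_0^\infty e^{-t}p_t\,dt$. We quote three classical linear estimates.

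\begin{lemma}
For every $T>0$ there is $C=C(\Omega,T)$ such that, for $0<\sigma\le t\le T$,
\begin{gather}
|\nabla_x^jp_t(x,y)|\le Ct^{-\frac{n+j}2}e^{-\frac{|x-y|^2}{Ct}},\qquad j=0,1,2,\label{gauss}\\
P_\sigma f\le C(t/\sigma)^{C}P_tf\quad\text{in }\cO,\qquad 0\le f\in C^0(\cO).\label{harnack}
\end{gather}
If $n=2$, then
\begin{equation}\label{green}
G(x,y)\le\frac1\pi\log\frac1{|x-y|}+C,\qquad\text{and}\qquad G(x,y)\ge\frac1\pi\log\frac1{|x-y|}-C\ \text{ if }x\in\partial\Omega.
\end{equation}
\end{lemma}

For \eqref{gauss} see \cite{EI,Mo}. Estimate \eqref{harnack} follows by integrating $\partial_t\log P_tf\ge-C(1+1/t)$. This is part of the Li--Yau inequality \cite{LY}, which holds without convexity of the boundary by \cite{Ch,Wa}. Finally, \eqref{green} holds because near $\partial\Omega$ the function $G$ is the sum of the fundamental solution, its reflection and a bounded term; see \cite{SS} and \cite[Section 3]{LSV}.

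Put $w=A^{-1}u\ge0$ and $\psi=A^{-1}[\gamma(v)u]$.

\begin{lemma}\label{key}
In $\cO\times(0,\Tm)$ we have
\begin{equation}\label{id}
w_t+\gamma(v)u=\psi,\qquad0\le\psi\le\gamma_0w,\qquad w\le e^{\gamma_0t}\|u_0\|_\infty.
\end{equation}
Moreover, for every $\delta>0$ there is $K_\delta\ge0$ such that
\begin{equation}\label{vw}
v\le(1+\delta)w+K_\delta .
\end{equation}
\end{lemma}

\begin{proof}
Apply $A^{-1}$ to the first equation of \eqref{P} to get the identity. The bounds on $\psi$ follow from $G\ge0$. They give $w_t\le\gamma_0w$, and hence the bound on $w$.

If $\e=0$, then $v=w$. If $\e>0$, let $L=\e\partial_t+A$ and $\Gamma(s)=\int_0^s\gamma$, so that $\Gamma(s)\ge s\gamma(s)$. Then
\[
Lv=u,\qquad Lw\ge u-\e\gamma(v)u,\qquad L\Gamma(v)=\gamma(v)(u-v)-\gamma'(v)|\nabla v|^2+\Gamma(v)\ge\gamma(v)u .
\]
Thus $L(w+\e\Gamma(v)-v)\ge0$, and the maximum principle gives $v\le w+\e\Gamma(v)+\|v_0\|_\infty$. By $\mathrm{(A1)}$, $\Gamma(s)=o(s)$ as $s\to\infty$, and \eqref{vw} follows.
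\end{proof}

\section{Time-independent upper bounds of $v$}
By \eqref{vw} it suffices to bound $w$. The following observation serves in all dimensions.

\begin{lemma}\label{avg}
Suppose that $w$ is unbounded on $\Omega\times[0,\Tm)$, and let $\delta\in(0,1)$. There is $C_\delta$ such that, for every sufficiently large $s$, some $U\in C^0(\cO)$ satisfies
\begin{equation}\label{U}
\int_\Omega U\,dx=\Lambda,\qquad0\le U\le\frac{C_\delta\,s}{\gamma(s)},\qquad\|A^{-1}U\|_\infty\ge\frac{1-\delta}{1+\delta}\,s-C_\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=\delta/\gamma_0$ and $M=(s-K_\delta)/(1+\delta)$, with $s$ so large that $M>e\|u_0\|_\infty$. Let $t_0$ be the first time at which $\|w(t)\|_\infty=M$, and let $w(x_0,t_0)=M$. By \eqref{id}, $t_0>\tau$. Up to time $t_0$ we have $v\le s$ by \eqref{vw}, and therefore
\begin{equation}\label{ode}
w_t+\gamma(s)u\le\gamma_0M .
\end{equation}
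Define $U=\frac1\tau\int_{t_0-\tau}^{t_0}u(t)\,dt$, which has mass $\Lambda$. Integrating \eqref{ode} over $(t_0-\tau,t_0)$ gives
\[
\tau\gamma(s)U\le w(t_0-\tau)+\delta M\le2s .
\]
Also, \eqref{ode} implies $w(x_0,t)\ge(1-\delta)M$ for $t\in[t_0-\tau,t_0]$. Averaging in $t$, we obtain $A^{-1}U(x_0)\ge(1-\delta)M$.
\end{proof}

\subsection{The two-dimensional case}
\begin{proposition}\label{P2}
If $n=2$ and \eqref{H2} holds, then $w$ is bounded on $\Omega\times[0,\Tm)$.
\end{proposition}

\begin{proof}
Suppose not, and take $U$ from Lemma \ref{avg}. For $0<q<2\pi$, \eqref{green} shows that
\begin{equation}\label{E}
E_q:=\sup_{x\in\cO}\int_\Omega e^{qG(x,y)}\,dy<\infty .
\end{equation}
Jensen's inequality for the probability measure $U\,dy/\Lambda$ gives
\begin{equation}\label{jensen}
\exp\Big(\frac q\Lambda A^{-1}U(x)\Big)\le\int_\Omega e^{qG(x,y)}\frac{U(y)}\Lambda\,dy\le\frac{E_q}\Lambda\|U\|_\infty .
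\end{equation}
Inserting \eqref{U}, we find for all large $s$ that
\[
\frac q\Lambda\cdot\frac{1-\delta}{1+\delta}\,s\le\log\frac1{\gamma(s)}+\log s+C .
\]
For $q$ close to $2\pi$ and $\delta$ small, this contradicts \eqref{H2}.
\end{proof}

\subsection{Higher-dimensional cases}
\begin{proposition}\label{P3}
If $n\ge3$ and \eqref{H3} holds, then $w$ is bounded on $\Omega\times[0,\Tm)$.
\end{proposition}

\begin{proof}
Suppose not, and take $U$ from Lemma \ref{avg} with $\delta=\frac12$. By \eqref{gauss} and the semigroup property, $p_t\le C$ for $t\ge1$, and so $G(x,y)\le C|x-y|^{2-n}$. Splitting the integral at $|x-y|=\rho$, where $\rho^n=\Lambda/\|U\|_\infty$, gives
\[
A^{-1}U\le C\big(\rho^2\|U\|_\infty+\rho^{2-n}\Lambda\big)=2C\Lambda^{\frac2n}\|U\|_\infty^{1-\frac2n}.
\]
By \eqref{U}, $s\le C(s/\gamma(s))^{1-2/n}$ for all large $s$. This says that $s^{2/(n-2)}\gamma(s)\le C$, contrary to \eqref{H3}.
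\end{proof}

\section{The parabolic-elliptic and fully parabolic cases}
This section proves the following statement for all $n\ge2$ and $\e\ge0$.

\begin{proposition}\label{P4}
If $w$ is bounded on $\Omega\times[0,\Tm)$, then so is $u$.
\end{proposition}

Assume that $w$ is bounded. By Lemma \ref{key}, $v$ and $\psi$ are bounded, and $a:=\gamma(v)$ satisfies $0<a_*\le a\le\gamma_0$ for some constant $a_*$. Fix
\[
r_0=\min\{1,\Tm/4\},\qquad\kappa=\begin{cases}1/\e&\text{if }\e>0,\\ \gamma_0&\text{if }\e=0,\end{cases}\qquad\theta=\gamma_0+\kappa .
\]
Below, constants may depend on these quantities and on the bound for $w$, but not on $x,y,t,s,r$.

Since $\Delta w=w-u$, identity \eqref{id} gives $w_t-\beta\Delta w=(\beta-a)u+\psi-\beta w$ for every constant $\beta$. As $u\ge0$, we deduce
\begin{equation}\label{three}
w_t-\theta\Delta w\ge\kappa u-C,\qquad w_t-a_*\Delta w\le C,\qquad|v_t-\kappa\Delta v|\le C(1+u).
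\end{equation}
The third inequality is the case $\beta=\gamma_0$ if $\e=0$, and comes from the second equation of \eqref{P} if $\e>0$. We shall insert \eqref{three} into Duhamel's formula
\begin{equation}\label{duh}
z(t)-P_{\beta r}z(t-r)=\int_0^rP_{\beta s}[z_t-\beta\Delta z](t-s)\,ds .
\end{equation}

\subsection{H\"older continuity of $v$}
\begin{lemma}\label{decay}
There is $\alpha\in(0,\frac12]$ such that
\[
\|v(t)-P_{\kappa r}v(t-r)\|_\infty\le Cr^\alpha\qquad\text{for }0<r\le r_0\le t<\Tm .
\]
\end{lemma}

\begin{proof}
Fix $t$ and $x\in\cO$, evaluate all functions at $x$, and set
\[
Y(r)=\int_0^rP_{\theta s}[1+u(t-s)]\,ds,\qquad0<r\le r_0 .
\]
By \eqref{duh} and the first two inequalities in \eqref{three},
\[
\kappa Y(r)\le w(t)-P_{\theta r}w(t-r)+Cr,\qquad w(t)\le P_{a_*r}w(t-r)+Cr .
\]
The first of these gives $Y(r_0)\le C$. Adding the two, and using $-\Delta w\le u$ and then \eqref{harnack}, we get
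\[
\kappa Y(r)\le\int_{a_*r}^{\theta r}P_\sigma[-\Delta w(t-r)]\,d\sigma+Cr\le Cr\,P_{\theta r}[1+u(t-r)]=Cr\,Y'(r).
\]
Thus $\alpha Y\le rY'$ for some $\alpha\in(0,\frac12]$ independent of $(x,t)$. Hence $r^{-\alpha}Y(r)$ is non-decreasing, and $Y(r)\le Cr^\alpha$. Finally, \eqref{duh}, the third inequality in \eqref{three} and \eqref{harnack} yield
\[
|v(t)-P_{\kappa r}v(t-r)|\le C\int_0^rP_{\kappa s}[1+u(t-s)]\,ds\le CY(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{holder}
For $x,y\in\cO$, $2r_0\le t<\Tm$ and $0<s\le r_0$,
\[
|v(x,t)-v(y,t-s)|\le C(|x-y|+\sqrt s)^\alpha .
\]
\end{lemma}

\begin{proof}
Let $r=|x-y|+\sqrt s$. Since $v$ is bounded, we may assume that $r\le r_0/2$, and then $s\le r^2\le r/2$. Put $g=v(t-r)$. By Lemma \ref{decay}, $v(x,t)$ and $v(y,t-s)$ are within $Cr^\alpha$ of $P_{\kappa r}g(x)$ and $P_{\kappa(r-s)}g(y)$, respectively.

By \eqref{gauss}, $|\nabla P_\sigma g|\le C\sigma^{-1/2}$ and $|\partial_\sigma P_\sigma g|\le C\sigma^{-1}$ for $\sigma\le\kappa$. Since $\Omega$ is smooth, $x$ and $y$ are joined in $\cO$ by a path of length at most $C|x-y|$. Therefore
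\[
|P_{\kappa r}g(x)-P_{\kappa(r-s)}g(y)|\le C\big(|x-y|\,r^{-1/2}+s\,r^{-1}\big)\le Cr^{1/2}\le Cr^\alpha.\qedhere
\]
\end{proof}

\subsection{Global existence and uniform-in-time boundedness}
\begin{proof}[Proof of Proposition \ref{P4}]
Let $T<\Tm$, and let $Q=u(x,t)$ be the maximum of $u$ on $\cO\times[0,T]$. As $u$ is bounded on $\cO\times[0,2r_0]$, we may assume that $t>2r_0$.

Put $b=a(x,t)\in[a_*,\gamma_0]$, so that $u_t-b\Delta u=\Delta((a-b)u)$. Insert this into \eqref{duh} and integrate by parts twice. The boundary terms vanish, because both $p_{bs}(x,\cdot)$ and $(a-b)u$ satisfy the Neumann condition. For $0<r\le r_0$ we obtain
\[
Q=P_{br}u(t-r)(x)+\int_0^r\!\!\int_\Omega\Delta_yp_{bs}(x,y)\,\big(a(y,t-s)-a(x,t)\big)\,u(y,t-s)\,dy\,ds .
\]
Since $\gamma$ is Lipschitz on the range of $v$, Lemma \ref{holder} and \eqref{gauss} bound the inner integral by
\[
CQ\int_{\mathbb R^n}s^{-1-\frac n2}e^{-\frac{|x-y|^2}{Cs}}(|x-y|+\sqrt s)^\alpha\,dy\le CQs^{\frac\alpha2-1}.
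\]
Using \eqref{gauss} and mass conservation for the first term, we arrive at
\[
Q\le C\Lambda r^{-n/2}+Cr^{\alpha/2}Q ,
\]
with $C$ independent of $T$ and $r$. Fixing $r$ so that $Cr^{\alpha/2}\le\frac12$ bounds $Q$ independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
If $\Tm<\infty$, then $w$ is bounded by \eqref{id}, and so $u$ is bounded by Proposition \ref{P4}. This contradicts Theorem \ref{local}, so the solution is global. Under \eqref{H2} or \eqref{H3}, $w$ is bounded on $\Omega\times[0,\infty)$ by Proposition \ref{P2} or \ref{P3}. Then so is $u$, and linear regularity for the second equation of \eqref{P} bounds $v$ in $W^{1,\infty}(\Omega)$.

It remains to check the sufficient conditions. If $e^{\chi s}\gamma(s)\to\infty$, the left-hand side of \eqref{H2} is at most $\chi$. If $l|\gamma'|^2\le\gamma\gamma''$ with $l>\frac n2$, then
\[
(\gamma^{1-l})''=(1-l)\gamma^{-l-1}(\gamma\gamma''-l|\gamma'|^2)\le0 .
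\]
Hence $\gamma^{1-l}(s)\le C(1+s)$. Since $\frac1{l-1}<\frac2{n-2}$, this implies \eqref{H3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For any motility, the second equation of \eqref{P} and mass conservation give
\[
v(t)\ge e^{-t/\e}\min v_0+\Lambda\int_0^{t/\e}e^{-\sigma}\min p_\sigma\,d\sigma ,
\]
where $t/\e$ is read as $\infty$ if $\e=0$. Thus $v\ge v_*$ for some $v_*>0$ independent of $t$ and $\gamma$. Apply Theorem \ref{T2} to a motility that satisfies $\mathrm{(A0)}$ and equals $s^{-k}$ for $s\ge v_*$.
\end{proof}

\section{The mass threshold in two dimensions}
Let $n=2$. The constant $4\pi/\chi$ in \cite{FJ} comes from Lemma 2.3 there, which is also quoted in \cite{XJ}. In the form in which it is used, that lemma asserts that
\begin{equation}\label{BM}
\sup\Big\{\int_\Omega e^{\frac q\Lambda A^{-1}f}\,dx:\ f\ge0,\ \|f\|_1=\Lambda\Big\}<\infty
\end{equation}
for all $q<4\pi$. This is the range in the Brezis--Merle inequality for the Dirichlet problem \cite{BM}.

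The supremum in \eqref{BM} equals the number $E_q$ in \eqref{E}. Indeed, it is at most $E_q$ by Jensen's inequality. It is at least $E_q$ by Fatou's lemma, on letting $f$ concentrate at an arbitrary point of $\cO$. So \eqref{BM} would allow every $q<4\pi$ in the proof of Proposition \ref{P2}. However, the lower bound in \eqref{green} shows that $E_q=\infty$ for $q\ge2\pi$. Hence \eqref{BM} is false for $2\pi\le q<4\pi$.

The estimate deduced from \eqref{BM} fails as well. When $\e=0$, the argument of \cite[Remark 3.2]{FJ} gives $\frac d{dt}\|v\|_{H^1}^2+\|v\|_{H^1}^2\le C$ for all solutions of mass at most $\Lambda<4\pi/\chi$, with $C=C(\Omega,\gamma,\Lambda)$. This would bound all such stationary solutions in $H^1(\Omega)$.

\begin{proposition}\label{P5}
Let $\chi>0$ and $\Lambda>2\pi/\chi$. There is a motility satisfying $\mathrm{(A0)}$, $\mathrm{(A1)}$ and $e^{\chi s}\gamma(s)\to\infty$ for which \eqref{P} has positive stationary solutions $(u_j,v_j)$ with $\|u_j\|_1\le\Lambda$ and $\|v_j\|_{H^1}\to\infty$.
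\end{proposition}

\begin{proof}
Choose $\chi'<\chi$, $m<\Lambda$ and $\mu$ with $\pi/m<\mu<\chi'/2$, and put $s_j=j!$. Let $h$ be smooth and non-decreasing, with $h=1$ on $(-\infty,2]$ and $h=e^{\chi's_j}$ on $[s_j+1,s_{j+1}]$ for $j\ge2$. Then $h(s)\le e^{\chi's}$ for $s\ge0$, so $\gamma=1/h$ has the stated properties.

Let $H(s)=\int_0^sh$. By Trudinger's inequality, $J(z)=\int_\Omega H(z)\,dx$ is $C^1$ and weakly sequentially continuous on $H^1(\Omega)$. It therefore has a maximizer $v_j\ge0$ on the ball $\|z\|_{H^1}^2\le ms_j$. Since $h>0$, this maximizer lies on the sphere, and $Av_j=\lambda_jh(v_j)=:u_j$ with $\lambda_j>0$. By elliptic regularity, $(u_j,v_j)$ is smooth and positive. It is stationary because $\gamma(v_j)u_j=\lambda_j$.

To estimate the mass, fix $x_0\in\partial\Omega$ and put
\[
z_j(x)=(s_j+2)\min\Big\{1,\frac1{\mu s_j}\log_+\frac1{|x-x_0|}\Big\}.
\]
The arc $\Omega\cap\partial B_\rho(x_0)$ has length $\pi\rho+O(\rho^2)$, so $\|z_j\|_{H^1}^2=(\pi/\mu+o(1))s_j\le ms_j$ for large $j$. Moreover, $H(z_j)\ge e^{\chi's_j}$ where $|x-x_0|\le e^{-\mu s_j}$. Consequently, for some $c>0$,
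\[
ms_j=\int_\Omega u_jv_j\,dx\ge\lambda_jJ(v_j)\ge\lambda_jJ(z_j)\ge c\lambda_je^{(\chi'-2\mu)s_j}.
\]
As $h(s_j)=e^{\chi's_j/j}$, it follows that $\lambda_jh(s_j)\to0$. Splitting $\Omega$ at the level $v_j=s_j$, we conclude that
\[
\int_\Omega u_j\,dx\le\lambda_jh(s_j)|\Omega|+\frac1{s_j}\int_\Omega u_jv_j\,dx=m+o(1)\le\Lambda\qquad\text{for large }j.\qedhere
\]
\end{proof}

Proposition \ref{P5} refutes the estimate, but not the boundedness of each individual solution. Indeed, this particular $\gamma$ satisfies \eqref{H2}.

\begin{remark}
The threshold $4\pi/\chi$ does hold in two cases. For $\gamma(s)=e^{-\chi s}$ it follows from a Lyapunov functional \cite{FJa,FJb,JW}. For radial data on a disc $B_R$, Theorem \ref{T1} holds with $4\pi$ in place of $2\pi$, as we now show.

The function $U$ of Lemma \ref{avg} is then radial. Let $z=A^{-1}U$ and $N=1+\|U\|_\infty$. Then $-2\pi\rho z'(\rho)=\int_{B_\rho}(U-z)\,dx$ lies between $-\Lambda$ and $\min\{\Lambda,\pi\rho^2N\}$. In particular, $|z'|\le\Lambda/(\pi R)$ on $[R/2,R]$, and since $\|z\|_1=\Lambda$ we get $z(R)\le C$. Splitting the next integral at $\rho=RN^{-1/2}$ gives
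\[
\|z\|_\infty\le z(R)+\int_0^R\min\Big\{\frac\Lambda{2\pi\rho},\frac{N\rho}2\Big\}\,d\rho\le\frac\Lambda{4\pi}\log N+C .
\]
This replaces \eqref{jensen} in the proof of Proposition \ref{P2}.
\end{remark}

\end{document}
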